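\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\EE{{\mathbb E}}
\newcommand\U{{\mathrm U}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cH{{\mathcal H}}
\newcommand\cS{{\mathcal S}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Trace}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Matrix valued spherical functions with real parameters]
{Product and linearization formulas for matrix valued spherical
functions with real parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
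We extend the spherical functions of an arbitrary $K$-type of the pair
$(\U(n+q),\U(n))$ to real values of the multiplicities of the entries
of the highest weight. When these multiplicities exceed $2q-1$ we prove
that the harmonic analysis of the group survives. There is a product
formula, a Banach convolution algebra dominated by the scalar one, a
Peter--Weyl theorem, and a linearization formula with nonnegative
coefficients. The bound $2q-1$ cannot be lowered. For the matrix valued
Jacobi polynomials with parameters $\alpha,\beta,k$ that come from the
complex projective space, domination holds exactly when
$1\le k\le\beta$, and in this range the linearization coefficients are
nonnegative exactly when $\alpha$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

Many properties of special functions are first seen on a group, and
later turn out to hold for parameters to which no group corresponds.
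Consider the sphere $S^{2n+1}=\U(n+1)/\U(n)$. Its spherical functions
are the disk polynomials, that is, the normalized functions
$\bar z^{\alpha}P_w^{(n-1,\alpha)}(2|z|^2-1)$ and their conjugates.
Representation theory shows that they are bounded by one, that they
satisfy a product formula with a positive kernel, and that a product of
two of them is a convex combination of others. Koornwinder
\cite{K1,K2} proved that these facts hold for every real $n\ge1$. The
corresponding theorems for Jacobi polynomials are due to Gasper
\cite{G1,G2}. In rank $q$, positive product formulas for real $n>2q-1$
were obtained by R\"osler \cite{R}, Remling and R\"osler \cite{RR}, and
R\"osler and Voit \cite{RV}. All these results concern one dimensional
$K$-types.

Real parameters also appear for matrix valued spherical functions. The
basic example comes from the complex projective space
\cite{GPT1,PT1,PT2}. For $\alpha,\beta>-1$, $0<k<\beta+1$ and
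$\ell\in\NN$ one has, on $0<u<1$, the weight of size $\ell+1$
\begin{equation}\label{W}
W(u)_{ii'}=u^{\beta+i+i'}\sum_{r=0}^\ell\textstyle
\binom ri\binom r{i'}\binom{\ell+k-r-1}{\ell-r}\binom{\beta-k+r}{r}
(1-u)^{\alpha+\ell-r}.
\end{equation}
Pacharoni and Rom\'an \cite{PR} constructed $\CC^{\ell+1}$-valued
polynomials $P_w^j$, with $w\in\NN_0$ and $0\le j\le\ell$, which are
orthogonal for $W$ and are eigenfunctions of two commuting differential
operators. When the parameters are integers, $P_w^j$ encodes a
spherical function of $(\U(n+1),\U(n))$ with $n=\beta+1$. The highest
weight of its $K$-type has $k$ entries equal to $\ell$ and $n-k$
entries equal to $0$.

For this family, and for related ones such as that of \cite{KRR},
orthogonality, differential equations and recurrence relations are known
for real parameters. However, a spherical function is defined by a
product formula \cite{T}, and as far as we know no such formula has been
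available outside the group case. The linearization of products of
matrix valued spherical functions was first considered in \cite{GPT2},
for the projective plane.

In this paper we obtain both formulas, with their positivity properties,
for every $K$-type and every rank. Write a highest weight of $K=\U(n)$ as
$$\mu=(\mu_1^{\kappa_1},\dots,\mu_m^{\kappa_m}),\qquad
\mu_1>\dots>\mu_m,\qquad n=\kappa_1+\dots+\kappa_m,$$
where the exponents indicate repetitions. We keep the integers $\mu_i$
fixed and let all the multiplicities $\kappa_i$ be real.

\begin{thm}\label{main}
The spherical functions of type $\mu$ of $(\U(n+q),\U(n))$ depend
rationally on $\kappa$. If $\kappa_i>2q-1$ for all $i$, they are
functions on the ball of $q\times q$ matrices with values in a finite
dimensional $C^*$-algebra, and the following hold.
\begin{enumerate}
\item They are bounded by one and form an orthogonal basis of $L^2$.
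\item They satisfy the product formula \eqref{product}. The associated
convolution makes $L^1$ a Banach $*$-algebra, and it is dominated at
every point by the scalar convolution.
\item The product of a diagonal spherical function and a scalar one is
a convex combination of diagonal spherical functions.
\end{enumerate}
For every $\mu$ with $m\ge2$ the number $2q-1$ cannot be lowered in
{\rm(2)}.
\end{thm}

The precise statements are Theorems \ref{prod}, \ref{conv}, \ref{lin}
and \ref{sharp}. They include every $K$-type of the complex
Grassmannians, with or without multiplicities.

In Theorem \ref{jacobi} we apply them to the polynomials $P_w^j$. For
$\alpha\in\NN_0$ and $\beta>0$ we get an explicit product formula, and
its convolution is dominated if and only if $1\le k\le\beta$. In this
range the product of $P_w^j$ and a Jacobi polynomial
$P_s^{(\beta,0)}(1-2u)$ always has nonnegative coefficients if and only
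if $\alpha\in\NN_0$. Thus positivity allows $\beta$ and $k$ to be real,
but forces $\alpha$ to be an integer.

Continuation from integer parameters is the method of
\cite{K1,R,RR,RV}. Highest weights with long constant blocks have also
been interpolated in the setting of Deligne categories \cite{UH}.
Continuation preserves identities but not inequalities, and for
nonintegral $\kappa$ some representations acquire a negative dimension.
We therefore derive each inequality from an identity between finite
dimensional Hilbert spaces that involves only $2q$ consecutive steps of
a Gelfand--Tsetlin pattern. These spaces remain positive definite for
$\kappa_i>2q-1$.

We do not treat the orthogonal and symplectic groups. The sharpness of
$2q-1$ is proved for the domination property and the first multiplicity.
We do not claim it for the inner multiplicities or for part (3).

\section{Gelfand--Tsetlin patterns with real multiplicities}

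In this section we construct the representations and the measures that
replace the groups $\U(n)$ when $\kappa$ is real.

\subsection{The classical formulas}
A signature of length $N$ is a nonincreasing sequence $\lambda$ of $N$
integers. Let $(\pi_\lambda,V_\lambda)$ be the corresponding irreducible
representation of $\U(N)$ and $d_\lambda$ its dimension. We put
$\hat\lambda_p=\lambda_p-p$ and $|\lambda|=\sum\lambda_p$. Inner
products are linear in the first variable.

For $\rho$ of length $N-d$, let $V_{\lambda/\rho}$ be the space with
basis $\{\xi_T\}$, where $T$ runs over the chains of interlacing
signatures from $\lambda$ down to $\rho$. Then
\begin{equation}\label{branch}
V_\lambda=\bigoplus_\rho V_{\lambda/\rho}\otimes V_\rho,\qquad
V_{\lambda/\rho}=\bigoplus_\nu V_{\lambda/\nu}\otimes V_{\nu/\rho},
\end{equation}
where $\nu$ has any fixed intermediate length. The group $\U(d)$ of the
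last $d$ coordinates acts on $V_{\lambda/\rho}$. If $\nu^+,\nu,\nu^-$ are
the rows of $T$ of lengths $j+1,j,j-1$, the action is given by
\cite[Theorem 2.3]{M}:
\begin{equation}\label{GT}
\begin{split}
E_{jj}\xi_T&=(|\nu|-|\nu^-|)\,\xi_T,\\
E_{j,j+1}\xi_T&=-\sum_p\frac{\prod_r(\hat\nu_p-\hat\nu^+_r)}
{\prod_{r\ne p}(\hat\nu_p-\hat\nu_r)}\,\xi_{T+\delta_p},\\
E_{j+1,j}\xi_T&=\sum_p\frac{\prod_r(\hat\nu_p-\hat\nu^-_r)}
{\prod_{r\ne p}(\hat\nu_p-\hat\nu_r)}\,\xi_{T-\delta_p}.
\end{split}
\end{equation}
Here $T\pm\delta_p$ is obtained by changing $\nu_p$ to $\nu_p\pm1$, and
the term is omitted if interlacing fails. By
\cite[Proposition 2.4]{M} the basis is orthogonal for the invariant
inner product, and $\|\xi_T\|^2$ is the product, over the pairs of
consecutive rows, of
\begin{equation}\label{norm}
\Delta(\nu^+,\nu)=\prod_{p\le r}(\hat\nu_p-\hat\nu_r+1)_{e_p}
\prod_{p<r}(\hat\nu_p-\hat\nu^+_r)_{e_p},\qquad e_p=\nu^+_p-\nu_p,
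\end{equation}
where $(x)_e=x(x+1)\cdots(x+e-1)$.

\subsection{Stable signatures}
Fix $q$ and $\mu_1>\dots>\mu_m$. Put $s_i=\kappa_1+\dots+\kappa_i$, so
that $s_0=0$ and $s_m=n$. We say that $\kappa$ is \emph{large} if all
the $\kappa_i$ are sufficiently large integers. A rational identity in
$\kappa$ which is true for large $\kappa$ is true identically. We refer
to this as \emph{interpolation}.

Let $t_-,t_+\in\NN_0$ with $t=t_-+t_+\ge1$. For large $\kappa$, the
positions in the windows $(s_i-t_-,s_i+t_+]$, $0\le i\le m$, are called
\emph{active}. The $L_i=\kappa_i-t$ positions in
$(s_{i-1}+t_+,s_i-t_-]$ form the $i$-th \emph{frozen} block.

A \emph{stable signature of type $(t_-,t_+)$} has length $n+j$, with
$-t_-\le j\le t_+$ fixed. It equals $\mu_i$ on the $i$-th frozen block,
and its active entries do not depend on $\kappa$. If $\lambda$ and $\rho$
are stable, so are all the rows of the chains joining them, and the set
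of these chains is independent of large $\kappa$.

Let $\Delta^\circ$ be the product \eqref{norm} restricted to active $p$
and $r$. Put
$$\Omega_t=\{\kappa\in\RR^m:\kappa_i>t-1\text{ for all }i\}.$$
A rational function without poles in $\Omega_t$ is called
\emph{regular} on $\Omega_t$.

\begin{lem}\label{unitary}
For stable signatures of a fixed type we have:
\begin{enumerate}
\item The coefficients in \eqref{GT}, the numbers $\Delta^\circ$ and
the quotients $d_\lambda/d_\nu$ are regular on $\Omega_t$. The last two
are positive there.
\item For $\kappa\in\Omega_t$, formulas \eqref{GT} define a unitary
representation of $\U(d)$ on $V_{\lambda/\rho}$, where the $\xi_T$ are
orthogonal and $\|\xi_T\|^2=\prod\Delta^\circ$. Its matrix entries are
finite sums of fixed polynomial functions on $\U(d)$ with regular
coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{GT} only active $p$ occur, and the factors with frozen $r$
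cancel. The remaining factors, and those of $\Delta^\circ$, are affine
functions of $\kappa$. If $p$ and $r$ are in the same window they do not
depend on $\kappa$. If $p$ is in window $i$ and $r$ is in window $i'>i$,
then
$$r-p\ge s_{i'}-s_i-t+1>0\qquad\text{on }\Omega_t.$$
Moreover the entries at $p$ are at least $\mu_{i+1}$ and those at $r$
are at most $\mu_{i+1}$. Hence $\hat\nu_p-\hat\nu_r$ and
$\hat\nu_p-\hat\nu_r^+$ are positive. This proves the assertions about
\eqref{GT} and $\Delta^\circ$.

Now consider Weyl's formula
$d_\lambda=\prod_{p<r}(\hat\lambda_p-\hat\lambda_r)/(r-p)$. The pairs of
frozen positions give the same factor for all stable signatures, and the
pairs of active positions give positive regular factors. An active
position $p$ and the $i$-th frozen block give
\begin{equation}\label{weyl}
\prod_{j=0}^{L_i-1}\frac{\delta+j+e}{\delta+j}
=\frac{(\delta+L_i)_e}{(\delta)_e},\qquad e=|\lambda_p-\mu_i|,
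\end{equation}
where $\delta$ is the distance from $p$ to the block. On $\Omega_t$
every block has length greater than $-1$. Each block lying between $p$
and the $i$-th one is accompanied by a full window of $t\ge1$ positions.
Thus $\delta\ge1$ and $\delta+L_i>0$, and (1) follows.

For large $\kappa$ we have
$\Delta(\nu^+,\nu)=\Delta^\circ(\nu^+,\nu)\,c(\nu^+)/c(\nu)$, where
$$c(\nu)=\prod(\hat\nu_p-\hat\nu_r)!\,(\hat\nu_p-\hat\nu_r-1)!$$
and the product is over active $p$ and frozen $r>p$. If we divide the
inner product of each $V_\nu$ by $c(\nu)$, then \eqref{branch} is
isometric for the norms in (2). By interpolation, the commutation
relations and the identities $E_{ij}^*=E_{ji}$ hold on $\Omega_t$. The
weights are integral and independent of $\kappa$. So we get a unitary
representation of $\U(d)$ whose character is independent of $\kappa$,
and its entries lie in a fixed finite dimensional space of polynomial
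functions.

Finally, for $X\in\mathfrak u(d)$ the operator representing $X$ is
diagonalizable, with eigenvalues independent of $\kappa$. Its
exponential is therefore a fixed polynomial in it, and is regular.
\end{proof}

\begin{remark*}
If $\lambda$ and $\rho$ are stable for two different types, the two
inner products on $V_{\lambda/\rho}$ are proportional, by interpolation.
\end{remark*}

\subsection{The measures}
For a unitary matrix $g$, let $z(g)$ be its lower right $q\times q$
block. For real $\theta>q-1$, let $\gamma_\theta$ be the probability
measure on $\U(2q)$ whose density with respect to Haar measure is a
multiple of $\det(1-z^*z)^{\theta-q}$. We use the same symbol for its
image under $z$, which has this density with respect to Lebesgue measure
on the ball $\{\|z\|<1\}$.

If $\theta\ge q$ is an integer, this image is the distribution of $z(g)$
for $g$ Haar distributed in $\U(\theta+q)$; see \cite[Lemma 2.1]{R}.
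Hence a $\U(\theta)$-biinvariant function on $\U(\theta+q)$ is integrated
by restricting it to $\U(2q)$ and using $\gamma_\theta$.

The integral of a polynomial function against $\gamma_\theta$ is
rational in $\theta$, without poles for $\theta>q-1$. Indeed, its
average over $\U(q)\times\U(q)$ on both sides is a symmetric polynomial
in the eigenvalues $u_i$ of $1-z^*z$. Their joint density on $[0,1]^q$
is a multiple of $\prod u_i^{\theta-q}\prod_{i<j}(u_i-u_j)^2$.

\section{The spherical functions associated to $\{\mu,\kappa\}$}

From now on $\Omega=\Omega_{2q}$, and regular means regular on $\Omega$.
Unless we say otherwise, $\kappa\in\Omega$.

\subsection{The coefficient algebra}
Split the coordinates of $\U(3q)$ into three blocks of size $q$. Let $H'$
and $H$ be the copies of $\U(2q)$ on the blocks $1,2$ and $2,3$
respectively. Let $U_1$ and $U_2$ be the copies of $\U(q)$ on the blocks
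$1$ and $2$. For large $\kappa$ we put
$$G=\U(n+q),\qquad K=\U(n),\qquad M=\U(n-q),$$
and let $\U(3q)$ act on the last $3q$ coordinates. Then $H'\subset K$,
$U_1\subset M$, and $M$ commutes with $H$.

The signatures $\sigma$ of length $n-q$ and $\rho$ of length $n-2q$ that
lie below $\mu$ are stable of type $(2q,0)$. By Lemma \ref{unitary} and
\eqref{branch} we have an inclusion of $C^*$-algebras
$$\cA=\bigoplus_\sigma\End V_{\mu/\sigma}\ \subset\
\cB=\bigoplus_\rho\End V_{\mu/\rho}$$
and a unitary representation $\tau:H'\to\cB$. Moreover
$\tau(U_2)\subset\cA$, and $\tau(U_1)$ commutes with $\cA$. On $\cB$ we
have the faithful positive trace
$$\tr B=\sum_\rho\frac{d_\rho}{d_\mu}\Tr B_\rho.$$
By interpolation, $\tr1=1$ and
$\tr Y=\sum_\sigma(d_\sigma/d_\mu)\Tr Y_\sigma$ for $Y\in\cA$.

Define $\EE:\cB\to\cA$ by $\tr(\EE[B]\,Y)=\tr(BY)$ for all $Y\in\cA$.
This map is regular in $\kappa$. It is the trace preserving conditional
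expectation, so it is an $\cA$-bimodule map of norm one. For large
$\kappa$ we have $\cA=\End_M(V_\mu)$, $\tr$ is the normalized trace of
$V_\mu$, and $\EE$ is the average over conjugation by $M$.

For $\|z\|\le1$ put
$$g_z=\begin{pmatrix}z^*&-(1-z^*z)^{1/2}\\(1-zz^*)^{1/2}&z\end{pmatrix}
\in H.$$
Let $g\in\U(3q)$ and $z=z(g)$, and suppose $\|z\|<1$. Comparing the last
$q$ columns, we see that $g=h_1g_zh_2$ with $h_1,h_2\in H'$. The pair
$(h_1,h_2)$ is unique up to $(h_1v,v^{-1}h_2)$ with $v\in U_1$. If
$g\in H$ it can be taken in $U_2\times U_2$. Therefore every
$\cA$-valued function $F$ on the ball has a well defined extension
\begin{equation}\label{ext}
F(h_1g_zh_2)=\tau(h_1)F(z)\tau(h_2),
\end{equation}
which is $\cA$-valued on $H$. We always identify $F$ with its extension.
The spaces $L^1$ and $L^2$ are formed with $\gamma_n$ and the operator
norm of $\cA$. On $L^2$ we use the equivalent inner product
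$\int\tr(FJ^*)\,d\gamma_n$.

\subsection{The product formula}
Let $\Lambda$ be the set of signatures $\lambda$ of length $n+q$ with
$V_{\lambda/\mu}\neq0$. These $\lambda$, as well as $\mu$ and the above
$\sigma$, are stable of type $(q,q)$. Thus $V_{\lambda/\sigma}$ is a
unitary representation $\pi_{\lambda/\sigma}$ of $H$, and it contains
$V_{\lambda/\mu}\otimes V_{\mu/\sigma}$. For $a,b\in V_{\lambda/\mu}$ we
define the \emph{spherical function} $\Phi^\lambda_{a,b}:H\to\cA$ by
$$\Phi^\lambda_{a,b}(g)_\sigma=(a^*\otimes1)\,
\pi_{\lambda/\sigma}(g)\,(b\otimes1).$$
It satisfies \eqref{ext} for $h_1,h_2\in U_2$, and
\begin{equation}\label{basic}
\Phi^\lambda_{a,b}(1)=\langle b,a\rangle,\quad
\Phi^\lambda_{a,b}(g^{-1})=\Phi^\lambda_{b,a}(g)^*,\quad
\|\Phi^\lambda_{a,b}(g)\|\le\|a\|\,\|b\|.
\end{equation}
We call it \emph{diagonal} if $a=b$ is a unit vector. When $\kappa$
varies, the coordinates of $a$ and $b$ in the basis $\{\xi_T\}$ are kept
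fixed.

For large $\kappa$ this is the restriction of the function
$(a^*\otimes1)\pi_\lambda(g)(b\otimes1)$ on $G$. Choosing $a$ and $b$ in
an isotypic component for $\U(q)$, one obtains the matrix entries of the
spherical functions of $(G,\U(n)\times\U(q))$ of any type.

\begin{lem}\label{poly}
The extension \eqref{ext} of $\Phi=\Phi^\lambda_{a,b}$ is a polynomial
function on $\U(3q)$ with regular coefficients.
\end{lem}

\begin{proof}
For large $\kappa$ the entries of $\Phi$ on $\U(3q)$ are combinations of
entries of the representations $V_{\lambda/\rho}$, of type $(2q,q)$. So
they lie in a fixed finite dimensional space of polynomial functions.
Choose points $g_j$ with $\|z(g_j)\|<1$, and functions $f_j$ in this
space, such that $f=\sum f(g_j)f_j$ for all its elements $f$. For each
$g$ with $\|z(g)\|<1$ the value $\Phi(g)$ is regular, by \eqref{ext}.
Hence the identity $\Phi(g)=\sum\Phi(g_j)f_j(g)$ extends to $\Omega$.
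\end{proof}

\begin{thm}\label{prod}
For $\kappa\in\Omega$ we have
\begin{equation}\label{orth}
\int_H\tr\bigl(\Phi^\lambda_{a,b}\,(\Phi^{\lambda'}_{a',b'})^*\bigr)\,
d\gamma_n=\delta_{\lambda\lambda'}\frac{d_\mu}{d_\lambda}
\langle a',a\rangle\langle b,b'\rangle.
\end{equation}
Moreover, for $x,y\in H$ and $Y\in\cA$,
\begin{equation}\label{product}
\int_{H'}\EE\bigl[\tau(h)\,Y\,\Phi^\lambda_{a,b}(yh^{-1}x)\bigr]
\,d\gamma_{n-q}(h)=
\sum_c\tr\bigl(Y\Phi^\lambda_{a,c}(y)\bigr)\,\Phi^\lambda_{c,b}(x),
\end{equation}
where $c$ runs over an orthonormal basis of $V_{\lambda/\mu}$.
\end{thm}

\begin{proof}
Both sides of both identities are regular. For the last sum, use the
basis $\{\xi_T\}$ and divide by its squared norms. So we may assume that
$\kappa$ is large. Then \eqref{orth} is Schur's orthogonality relation.

The function $I(h)=\tau(h)Y\Phi^\lambda_{a,b}(yh^{-1}x)$ is now defined
on $K$. It satisfies $I(vhv')=\tau(v)I(h)\tau(v)^{-1}$ for $v,v'\in M$.
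Hence its average over conjugation by $M$ is $M$-biinvariant, and the
left hand side of \eqref{product} equals $\int_KI(h)\,dh$. For any linear
map $Z:V_\lambda\to V_\mu$, Schur's lemma gives
$$\int_K\tau(h)Z\pi_\lambda(h)^{-1}dh=
\sum_c\tr\bigl(Z(c\otimes1)\bigr)\,(c^*\otimes1).$$
We take $Z=Y(a^*\otimes1)\pi_\lambda(y)$ and multiply on the right by
$\pi_\lambda(x)(b\otimes1)$.
\end{proof}

\section{The convolution algebra}

For $F,J\in L^1$ and $x\in H$ we define
\begin{equation}\label{star}
(F*J)(x)=\int_H\int_{H'}\EE\bigl[\tau(h)F(y)J(y^{-1}h^{-1}x)\bigr]\,
d\gamma_{n-q}(h)\,d\gamma_n(y).
\end{equation}
The result satisfies \eqref{ext} for $h_1,h_2\in U_2$, since
$\gamma_{n-q}$ is $U_2$-invariant and $\EE$ is a bimodule map.

For the trivial $K$-type, that is for $m=1$, $\mu_1=0$ and $\kappa_1=n$,
we write $f\circ f'$ for this operation. For $q=1$ it is the disk
convolution. On $\mathrm{SU}(q)$-biinvariant functions it is the
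convolution of \cite{RV}.

\begin{lem}\label{invariance}
Let $h$ have distribution $\gamma_{n-q}$. If one of $x,y\in H$ is fixed
and the other is independent of $h$ with distribution $\gamma_n$, then
$z(y^{-1}h^{-1}x)$ has distribution $\gamma_n$.
\end{lem}

\begin{proof}
For large integers $n$ this is the invariance of the Haar measure of
$G$. The moments of both distributions are rational in $n$, and they
determine a measure on the closed ball.
\end{proof}

In particular the integrand in \eqref{star} is defined almost everywhere.
Let $\cS$ be the linear span of all the $\Phi^\lambda_{a,b}$.

\begin{lem}\label{module}
The space $\cS$ is stable under multiplication by polynomials in the
entries of $z$ and $\bar z$.
\end{lem}

\begin{proof}
Let $p$ be such a polynomial. For large $\kappa$, the Peter--Weyl theorem
expands $p\,\Phi^\lambda_{a,b}$ in terms of the
$\Phi^{\lambda'}_{a',b'}$. The entries of the $\lambda'$ that occur are
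bounded in terms of $\lambda$ and $\deg p$. So these $\lambda'$ lie in a
finite subset of $\Lambda$ which is independent of $\kappa$. The
coefficients are computed with \eqref{orth}, hence they are regular, and
the expansion holds on $\Omega$.
\end{proof}

\begin{thm}\label{conv}
Let $\kappa\in\Omega$.
\begin{enumerate}
\item For $F,J\in L^1$ we have
\begin{equation}\label{dom}
\|(F*J)(x)\|\le\bigl(\|F(\cdot)\|\circ\|J(\cdot)\|\bigr)(x),
\end{equation}
and consequently $\|F*J\|_1\le\|F\|_1\|J\|_1$.
\item The space $\cS$ is dense in $L^1$ and in $L^2$.
\item With the involution $F^*(g)=F(g^{-1})^*$, the space $L^1$ is a
Banach $*$-algebra, and
\begin{equation}\label{units}
\Phi^\lambda_{a,b}*\Phi^{\lambda'}_{a',b'}=\delta_{\lambda\lambda'}
\frac{d_\mu}{d_\lambda}\langle b,a'\rangle\,\Phi^\lambda_{a,b'}.
\end{equation}
\item For $q=1$ this algebra is commutative. Its characters are exactly
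the maps $F\mapsto\int\tr(F\Phi^*)\,d\gamma_n$, where $\Phi$ is a
diagonal spherical function.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\tau$ is unitary and $\EE$ has norm one, the integrand in
\eqref{star} has norm at most $\|F(y)\|\,\|J(z(y^{-1}h^{-1}x))\|$. This
and Lemma \ref{invariance} give (1). From \eqref{product} and
\eqref{basic} we obtain
\begin{equation}\label{fourier}
F*\Phi^\lambda_{a,b}=\sum_c\Bigl(\int\tr\bigl(F\,(\Phi^\lambda_{c,a})^*
\bigr)d\gamma_n\Bigr)\Phi^\lambda_{c,b}.
\end{equation}
Thus $L^1*\cS\subset\cS$, and \eqref{units} follows from \eqref{orth}.

To prove (2), fix a diagonal spherical function $\Phi$. Let $p_N(z)$ be
the multiple of $(q+\operatorname{Re}\Tr z)^N$ with integral one, and put
$J_N=p_N\Phi$. By Lemma \ref{module}, $J_N\in\cS$.

Let $F$ be continuous with compact support in the open ball, and let
$\|z(x)\|<1$. Then $(F*J_N)(x)$ is the integral of the continuous
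function
$$(y,h)\longmapsto\EE\bigl[\tau(h)F(y)\Phi(y^{-1}h^{-1}x)\bigr]$$
against $p_N(z(y^{-1}h^{-1}x))\,d\gamma_{n-q}(h)\,d\gamma_n(y)$. By Lemma
\ref{invariance} this is a probability measure. As $N\to\infty$ it
concentrates on the closed set where $z(y^{-1}h^{-1}x)=1$. On that set
$y^{-1}h^{-1}x=h'$ belongs to $H'$, and the function takes the value
$$\EE\bigl[\tau(h)F(y)\tau(h')\bigr]=\EE[F(hyh')]=F(x).$$
Hence $F*J_N\to F$ pointwise and boundedly. As $F*J_N\in\cS$, we get (2).

By \eqref{units}, $\cS$ is a $*$-algebra isomorphic to
$\bigoplus_\lambda\End V_{\lambda/\mu}$. Associativity and the rule
$(F*J)^*=J^**F^*$ extend to $L^1$ by (1) and (2). This proves (3).

If $q=1$, every $V_{\lambda/\mu}$ has dimension one, so $\cS$ is spanned
by orthogonal idempotents. A character is continuous, hence it equals one
on exactly one of them. Together with \eqref{orth} this gives (4).
\end{proof}

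\section{The positivity of the linearization coefficients}

Let $\varphi=\Phi^\eta_{c,c}$ be a diagonal spherical function of the
trivial $K$-type, with the same value of $n$. It is a polynomial in $z$
and $\bar z$. For $q=1$ it is a disk polynomial.

\begin{thm}\label{lin}
Let $\kappa\in\Omega$ and let $\Phi^\lambda_{a,a}$ be diagonal. Then
there is a finite expansion
$$\varphi\,\Phi^\lambda_{a,a}=\sum_{\lambda'}\sum_b
C^{\lambda'}_b\,\Phi^{\lambda'}_{b,b},\qquad C^{\lambda'}_b\ge0,\qquad
\sum_{\lambda',b}C^{\lambda'}_b=1,$$
where $b$ runs over a suitable orthonormal basis of $V_{\lambda'/\mu}$.
\end{thm}

\begin{proof}
By Lemma \ref{module} and \eqref{orth}, the $\lambda'$-component of the
product is determined by the sesquilinear form
$$I(b,b')=\int_H\varphi\,\tr\bigl(\Phi^\lambda_{a,a}\,
(\Phi^{\lambda'}_{b,b'})^*\bigr)\,d\gamma_n.$$
It is enough to show that $I(b,b)\ge0$ for all $b$. We can then
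diagonalize $I$, and evaluation at the identity gives the sum of the
coefficients.

We shall write $I(b,b)$ as a diagonal entry of an orthogonal projection.
Consider the space
$$\cH=\bigoplus_\nu\Hom(V_{\lambda/\nu},V_{\lambda'/\nu}),\qquad
(B,B')=\sum_\nu\frac{d_\nu}{d_\mu}\Tr(B_\nu'^*B_\nu),$$
where $\nu$ runs over the signatures of length $n$ lying below both
$\lambda$ and $\lambda'$. These $\nu$ are stable of type $(q,q)$. By
Lemma \ref{unitary} the inner product is regular and positive definite
on $\Omega$.

Suppose that $\kappa$ is large. Then $\cH=\Hom_K(V_\lambda,V_{\lambda'})$,
with the Hilbert--Schmidt product divided by $d_\mu$. The group $G$ acts
unitarily on $\Hom(V_\lambda,V_{\lambda'})$ by
$g\cdot B=\pi_{\lambda'}(g)B\pi_\lambda(g)^{-1}$. By Schur's relations,
$$\Pi B=d_\eta\int_G\overline{\varphi(g)}\;g\cdot B\,dg$$
defines an orthogonal projection. Its range is contained in $\cH$,
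because $\varphi$ is $K$-invariant. From now on we regard $\Pi$ as an
operator on $\cH$. Let $B_0\in\cH$ have the component $ba^*$ at $\nu=\mu$
and no other component. Then
$(g\cdot B_0,B_0)=\tr(\Phi^{\lambda'}_{b,b}(g)\Phi^\lambda_{a,a}(g)^*)$,
and therefore
\begin{equation}\label{proj}
\Pi^2=\Pi=\Pi^*,\qquad(\Pi B_0,B_0)=d_\eta\,\overline{I(b,b)}.
\end{equation}

We claim that the matrix of $\Pi$ in the bases $\{\xi_T\}$ is rational in
$\kappa$. Here we fix the coordinates of $c$ and replace $\varphi$ by
$\Phi^\eta_{c,c}/\|c\|^2$. In the definition of $\Pi$ we may replace
$g\cdot B$ by its average over $K$. The integrand becomes
$K$-biinvariant, so we may integrate over $H$ against $\gamma_n$. For
$g\in H$ the $\nu$-component of the average is
$$\sum_\sigma\frac{d_\sigma}{d_\nu}\Tr_{V_{\nu/\sigma}}
\bigl[\pi_{\lambda'/\sigma}(g)\,(B\otimes1)\,
\pi_{\lambda/\sigma}(g)^{-1}\bigr]_{\nu\nu}.$$
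In this formula $\sigma$ runs over the signatures of length $n-q$ below
$\nu$, and we take the partial trace of the $(\nu,\nu)$ block in
\eqref{branch}. These $\sigma$ are stable of type $(2q,q)$, so the claim
follows from Lemma \ref{unitary}. Only the rationality of these deeper
representations is used, not their unitarity.

By interpolation, \eqref{proj} holds at every $\kappa\in\Omega$ that is
not a pole of $\Pi$. At such a point
$(\Pi B_0,B_0)=(\Pi B_0,\Pi B_0)\ge0$ and $d_\eta>0$, so $I(b,b)\ge0$.
These points are dense in $\Omega$ and $I(b,b)$ is regular. Hence the
inequality holds on all of $\Omega$.
\end{proof}

\section{The bound $2q-1$}

Formula \eqref{star} also makes sense for many $\kappa$ outside $\Omega$.
Assume that $n>2q-1$ and $\kappa\in\Omega_q$. By Lemma \ref{unitary} for
the type $(q,0)$, $\cA$ is still a $C^*$-algebra and $\tr$ is positive
and faithful on it. It only remains to require that $\tau$ and $\tr$ be
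defined on $\cB$.

The denominators in Lemma \ref{unitary} are products of constants and
of factors $\kappa_i+\dots+\kappa_j+{}$integer. So the requirement is met
if no sum $\kappa_i+\dots+\kappa_j$ is an integer, and in that case
Theorem \ref{prod} remains true by interpolation. We show that
\eqref{dom} does not.

\begin{lem}\label{necessary}
Let $n>2q-1$ and $\kappa\in\Omega_q$, and suppose that $\tau$ and $\tr$
are defined at $\kappa$. Assume that \eqref{dom} holds for all continuous
$F,J$ with compact support in the open ball. Then, for
$h_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in H'$
and every orthogonal projection $Q\in\cA$,
$$\tr\bigl(Q\,\tau(h_0)\,Q\,\tau(h_0)^{-1}\bigr)\ge0.$$
\end{lem}

\begin{proof}
Let $g'_w\in H'$ be defined in the same way as $g_w\in H$, so that
$h_0=g'_0$. The measures in \eqref{star} are invariant under $U_1$ and
$U_2$, and $\EE$ is invariant under conjugation by $\tau(U_1)$. Hence we
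may take $y=g_\zeta$ and $h=g'_w$ there, with $\zeta$ and $w$ in the
ball. For $x=g_\xi$ with $\|\xi\|<1$ we have
$$z(y^{-1}h^{-1}x)=\zeta^*\xi+
(1-\zeta^*\zeta)^{1/2}\,w^*\,(1-\xi^*\xi)^{1/2}.$$
Thus $\zeta$ and $z(y^{-1}h^{-1}x)$ determine $w$ continuously.

Fix $Y\in\cA$ and $\zeta_0$ in the open ball. Take $F=fY$ and $J=f'J_0$.
Here $J_0(z)=1$ on the ball, and $f,f'\ge0$ are scalar functions whose
supports shrink to $\zeta_0$ and $\zeta_0^*\xi$. Dividing \eqref{dom} by
$(f\circ f')(x)$ and passing to the limit, we get
$$\bigl\|\EE\bigl[\tau(h_0)\,Y\,J_0(g_{\zeta_0}^{-1}h_0^{-1}g_\xi)\bigr]
\bigr\|\le\|Y\|.$$
Now let $\zeta_0\to1$. Since $J_0(h_0^{-1}g_\xi)=\tau(h_0)^{-1}$, the map
$Y\mapsto\EE[\tau(h_0)Y\tau(h_0)^{-1}]$ is a unital contraction of $\cA$.
Such a map is positive, and the assertion follows.
\end{proof}

\begin{thm}\label{sharp}
Let $m\ge2$, $2q-2<\kappa_1<2q-1$ and $\kappa_i>2q-1$ for $i\ge2$.
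Suppose that no sum $\kappa_i+\dots+\kappa_j$ is an integer. Then
\eqref{dom} fails for some $F$ and $J$.
\end{thm}

\begin{proof}
Let $\sigma$ and $\rho$ be obtained from $\mu$ by removing, respectively,
$q$ and $2q$ entries equal to $\mu_1$. Let $Q\in\cA$ be the identity of
$\End V_{\mu/\sigma}$. It is the projection onto the weight
$(\mu_1,\dots,\mu_1)$ of $U_2$. Hence $Q\tau(h_0)Q\tau(h_0)^{-1}$ is the
projection onto the weight $(\mu_1,\dots,\mu_1)$ of $H'$, which is the
line $V_{\mu/\rho}$. Removing the entries one at a time and using
\eqref{weyl}, we find that its trace is
$$\frac{d_\rho}{d_\mu}=\prod_{j=0}^{2q-1}\prod_{i=2}^m
\frac{(s_{i-1}-j)_{\mu_1-\mu_i}}{(s_i-j)_{\mu_1-\mu_i}}.$$
Exactly one linear factor is negative, namely $\kappa_1-2q+1$. Now apply
Lemma \ref{necessary}.
\end{proof}

\section{The polynomials associated to the weight $W$}

We now take $q=1$ and return to the weight \eqref{W}. Put
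$$n=\beta+1,\qquad k'=n-k,\qquad\mu=(\ell^{k},0^{k'}).$$
Then $\Omega$ is the region $1<k<\beta$.

Let $e_0,\dots,e_\ell$ be the canonical basis of $\CC^{\ell+1}$. The
polynomials $P_w^j$ of \cite[Section 2]{PR} are mutually orthogonal, and
$P_w^j$ has degree $w$ and leading coefficient in
$e_j+\operatorname{span}(e_0,\dots,e_{j-1})$. In other words, they are
obtained by the Gram--Schmidt process from the monomials $u^we_j$, with
the pairs $(w,j)$ in lexicographic order. This is all we need about them.

\subsection{The identification}
The signatures $\sigma$ are $\sigma_r=(\ell^{k-1},r,0^{k'-1})$ with
$0\le r\le\ell$, so $\cA=\CC^{\ell+1}$. By \eqref{weyl},
$$\omega_r=\frac{d_{\sigma_r}}{d_\mu}=
\frac{\ell!}{(n)_\ell}\,\frac{(k)_{\ell-r}\,(k')_r}{(\ell-r)!\,r!}.$$
For $\alpha\in\NN_0$ and a $\CC^{\ell+1}$-valued polynomial $P$, we
define a function $f=f[P]$ on the disk by
\begin{equation}\label{fP}
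f_r(z)=\bar z^{\,\alpha+\ell-r}\sum_{i=0}^r\binom ri u^iP_i(u),
\qquad u=1-|z|^2.
\end{equation}
Comparing with \eqref{W}, we see that $\int\tr(ff^*)\,d\gamma_n$ is a
constant multiple of $\int_0^1P^*WP\,du$.

The elements of $\Lambda$ with $|\lambda|=|\mu|-\alpha$ are
$$\lambda(w,j)=(\ell+w,\ \ell^{k-1},\ j,\ 0^{k'-1},\ -w-j-\alpha),
\qquad w\in\NN_0,\quad0\le j\le\ell.$$
For integer parameters the next result is contained, with other
conventions, in \cite{PT2}. We give a direct proof.

\begin{prop}\label{ident}
If $1<k<\beta$, the diagonal spherical function of $\lambda(w,j)$ is a
multiple of $f[P_w^j]$.
\end{prop}

\begin{proof}
Call this function $\Phi$. Its $r$-th component is a diagonal entry of
the $\U(2)$-module $V_{\lambda/\sigma_r}$, at a vector of weight
$(\ell-r,-\alpha)$. The intermediate row of a chain has four free
entries. They range over intervals of lengths $w$, $\ell-\max(j,r)$,
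$\min(j,r)$ and $w+j+\alpha$. If $S$ is the sum of these lengths, the
module has no spin greater than $S/2$. Therefore
$\Phi_r=\bar z^{\alpha+\ell-r}h_r(u)$, where $h_r$ is a polynomial with
\begin{equation}\label{deg}
\deg h_r\le\tfrac12(S-\alpha-\ell+r)=w+\min(j,r).
\end{equation}

We claim that the coefficient of $u^i$ in $h_r$ is a polynomial in $r$ of
degree at most $i$. By interpolation we may assume that $\kappa$ is
large. For $0\le s\le\ell$ the operator $\tau(E_{1n})^s$ is a nonzero
highest weight vector of weight $(s,0,\dots,0,-s)$ in $\End V_\mu$. Each
of these $\ell+1$ types contains an $M$-fixed vector, and
$\dim\cA=\ell+1$. So, for $i\le\ell$, the $M$-fixed vectors in the types
with $s\le i$ form a space of dimension $i+1$. This space contains the
powers $\tau(E_{nn})^s$ with $s\le i$, and $\tau(E_{nn})$ equals $\ell-r$
on $\sigma_r$. Hence it consists of the polynomials in $r$ of degree at
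most $i$.

Now let $X$ vary in the tangent space $\CC^n$ of the projective space.
The Taylor term of degree $d$ of $\Phi(\exp X)$ is a $K$-equivariant
polynomial map $\CC^n\to\End V_\mu$. Its values lie in the types
$(s,0,\dots,0,-s')$ with $s+s'\le d$. Moreover $s=s'$, because the center
of $K$ acts trivially. Thus the coefficient of $\theta^{d}$ in
$\Phi_r(\cos\theta)$ has degree at most $d/2$ in $r$. We substitute
$u=\sin^2\theta$ and multiply by $(1-u)^{-(\alpha+\ell-r)/2}$, whose
coefficient of $u^i$ has degree $i$ in $r$. This proves the claim.

It follows that the $i$-th difference
$\sum_{r\le i}(-1)^{i-r}\binom irh_r$ has the form $u^iP_i(u)$ with $P_i$
a polynomial. By Newton's formula, $\Phi=f[P]$. By \eqref{deg},
$\deg P_i\le w$ for $i\le j$ and $\deg P_i<w$ for $i>j$. So $P$ is a
combination of the $u^{w'}e_{j'}$ with $(w',j')\le(w,j)$. These
polynomials are nonzero and mutually orthogonal by \eqref{orth}. Hence
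they are multiples of the Gram--Schmidt polynomials.
\end{proof}

\subsection{The product and linearization formulas}
The signatures $\rho$ are $(\ell^{k-2},a,b,0^{k'-2})$, where now $a,b$
are integers with $\ell\ge a\ge b\ge0$. The module $V_{\mu/\rho}$ is the
irreducible representation $\tau_{ab}$ of $\U(2)$ with highest weight
$(\ell-b,\ell-a)$. We index an orthonormal weight basis by $b\le r\le a$,
so that $E_{22}$ acts by $\ell-r$. In this basis $\tau_{ab}$ can be taken
independent of $\kappa$. By \eqref{weyl}, $d_\rho/d_\mu$ equals
$$\omega_{ab}=(a-b+1)\,\frac{\ell!\,(\ell+1)!}{(n-1)_\ell\,(n)_\ell}\,
\frac{(k-1)_{\ell-a}\,(k)_{\ell-b}\,(k')_a\,(k'-1)_b}
{(\ell-a)!\,(\ell-b+1)!\,(a+1)!\,b!}.$$
Moreover
\begin{equation}\label{E1}
\EE[B]_r=\sum_{b\le r\le a}\frac{\omega_{ab}}{\omega_r}(B_{ab})_{rr},
\qquad\sum_{b\le r\le a}\omega_{ab}=\omega_r.
\end{equation}
So \eqref{star} defines a convolution of $\CC^{\ell+1}$-valued functions
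on the disk for all $\beta>0$ and $0<k<\beta+1$.

\begin{thm}\label{jacobi}
Let $\ell\ge1$, $\beta>0$ and $0<k<\beta+1$.
\begin{enumerate}
\item Let $\alpha\in\NN_0$. Then $P_w^j$ can be rescaled so that its
component of index $0$ equals one at $u=0$. With this normalization
$f=f[P_w^j]$ satisfies, for $\zeta,\xi$ in the open disk,
\begin{multline}\label{explicit}
\qquad\omega_r\,\omega_{r'}\,f_{r'}(\zeta)\,f_r(\xi)\\
=\int_{\U(2)}\sum_{b\le r,r'\le a}\omega_{ab}\,\tau_{ab}(h)_{rr'}
\bigl[\tau_{ab}(h_1)f(z)\tau_{ab}(h_2)\bigr]_{r'r}\,d\gamma_\beta(h).
\end{multline}
Here $g_\zeta h^{-1}g_\xi=h_1g_zh_2$, and $f(z)$ stands for the diagonal
matrix with entries $f_b(z),\dots,f_a(z)$.
\item The convolution satisfies \eqref{dom} if and only if
$1\le k\le\beta$.
\item Let $1\le k\le\beta$ and $\alpha\in\NN_0$. Then $|f_r|\le1$, and
for every $s\in\NN_0$
$$\frac{P_s^{(\beta,0)}(1-2u)}{P_s^{(\beta,0)}(1)}\,P_w^j(u)=
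\sum_{w',j'}C_{w'j'}\,P_{w'}^{j'}(u),\qquad C_{w'j'}\ge0,\quad
\sum C_{w'j'}=1.$$
\item If $\alpha>-1$ is not an integer, the coefficient of $P_0^0$ in
$P_s^{(\beta,0)}(1-2u)\,P_0^0$ is negative for infinitely many $s$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose first that $1<k<\beta$. Take for $Y$ in \eqref{product} the
$r'$-th minimal projection of $\cA$, and apply Proposition \ref{ident}.
This gives \eqref{explicit}.

Now use the Gram--Schmidt normalization of $P_w^j$. Then
\eqref{explicit} holds with the right hand side multiplied by $f_0(1)$.
In this normalization $P_w^j$ is rational in $(k,\beta)$. It has no poles
in the range of the theorem, because $W$ is positive definite there. As
in Lemma \ref{poly}, the integrand is a polynomial in $h$ whose
coefficients have no poles in this range. So the identity holds in the
whole range. It implies $f_0(1)\ne0$, since otherwise $f$ would vanish.
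This proves (1), and shows that the normalized polynomials are
continuous in $(k,\beta)$.

(2) If $k\ge1$ and $k'\ge1$, all the $\omega_{ab}$ are nonnegative. Then
$\EE$ is a contraction by \eqref{E1}, and \eqref{dom} holds. Conversely,
apply Lemma \ref{necessary} to the projections onto $r=0$ and $r=\ell$.
We get $\omega_{00}\ge0$ and $\omega_{\ell\ell}\ge0$. These numbers have
the signs of $k-1$ and $k'-1$.

(3) For $1<k<\beta$ this follows from \eqref{basic}, Proposition
\ref{ident} and Theorem \ref{lin}. Indeed, the normalized Jacobi
polynomial is the disk polynomial of $\eta=(s,0,\dots,0,-s)$. It is
invariant under rotations of the disk, so multiplication by it preserves
$\alpha$. The cases $k=1$ and $k=\beta$ follow by continuity.

(4) We have $P_0^0=e_0$. Hence the coefficient is a positive multiple of
$\sum_r\omega_rI_s(\alpha+\ell-r)$, where by the Rodrigues formula
$$I_s(t)=\int_0^1P_s^{(\beta,0)}(1-2u)\,u^\beta(1-u)^t\,du
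=\binom ts\frac{\Gamma(\beta+s+1)\,\Gamma(t+1)}{\Gamma(\beta+s+t+2)}.$$
If $t>-1$ is not an integer, then
$$I_s(t)\sim(-1)^s\,\frac{\Gamma(t+1)}{\Gamma(-t)}\,s^{-2t-2}
\qquad\text{as }s\to\infty.$$
So the term $r=\ell$ dominates the sum, and its sign alternates with $s$.
\end{proof}

\end{document}
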